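\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Ein}{Ein}

\title{Optimal Erasure Codes Beyond Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{degree design} problem for low-density parity-check codes, going back to Luby, Mitzenmacher, Shokrollahi, Spielman and Stemann (STOC'97), a designer chooses the degree distributions of a sparse random graph so that iterative decoding corrects a fraction $\eps$ of erasures at the highest possible rate. With average check degree $d$, the gap to capacity is at least $\eps(1-\eps)^d$. Shokrollahi (1999) came within an asymptotic factor $e^{\gamma}\approx1.781$ of this bound by truncating a Taylor series. The optimal factor has remained unknown.

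We determine it. For every $\eps$, the smallest gap is $(\kappa+o(1))\,\eps(1-\eps)^d$, where $\kappa$ is the least area between the logarithm and a Bernstein function above it, and $1.60<\kappa<1.70$. Thus neither the classical bound nor the classical construction is tight. Codes with a single check degree attain $\kappa$. They reach gap $\Delta$ with $O(\log^2(1/\Delta))$ distinct variable degrees, where truncation uses $\Theta(1/\Delta)$, and no code with a single check degree does better in order. For each check degree, the best variable degree distribution is unique.

The structural results use the method that Golrezaei, Hajiaghayi and Shin (2026) developed for contests: the gradient is a totally positive transform, so the KKT conditions leave few active coordinates.
\end{abstract}

\tableofcontents

\section{Introduction}
Low-density parity-check (LDPC) codes were introduced by \citet{gallager}. \citet{stoc,lmss} showed that \emph{irregular} degrees let them approach the capacity of the erasure channel with a linear-time decoder. The designer chooses two degree distributions, one for the code bits (variable nodes) and one for the parity checks. A random graph with these degrees defines the code. The decoder repeatedly looks for a check with exactly one erased neighbor and fills that neighbor in.

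As an example, consider a sender who protects a file against the loss of a fraction $\eps$ of its packets. No code has rate above $1-\eps$. The sender loses bandwidth in proportion to the \emph{gap} $\Delta$ between $1-\eps$ and the actual rate, and the receiver's work per check is the average check degree $d$. The design problem is to make $\Delta$ as small as possible for a given $d$.

\citet{shok} proved that $\Delta\ge\eps(1-\eps)^d$. He also gave a construction whose gap is asymptotically $e^\gamma$ times this bound, where $\gamma$ is Euler's constant (see also \citealp{oswald}). It takes the Taylor series of the ideal variable degree distribution and cuts it off when the coefficients sum to one, so it uses every degree up to $\Theta(1/\Delta)$. \citet{bbf} strengthened the lower bound, but to our knowledge no matching bounds are known. Meanwhile, numerically optimized distributions look nothing like a truncated series, since they use only a few degrees \citep{rsu,chung}. This leaves two questions.
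\begin{quote}\itshape
\textbf{Q1:} What is the smallest gap for a given average check degree? Does truncation attain it?\\
\textbf{Q2:} How many distinct degrees does it take?
\end{quote}
We answer the first question asymptotically for all degree distributions. We answer the second, up to a constant factor, for ensembles with a single check degree. Our contributions are as follows.
\begin{enumerate}
\item The smallest gap is asymptotic to $\kappa\,\eps(1-\eps)^d$ for a constant $\kappa\in(1.60,1.70)$ that does not depend on $\eps$. Irregular check degrees do not improve the constant.
\item For each check degree $d\ge3$ there is a unique optimal variable degree distribution. The truncated series is never optimal once it uses three degrees.
\item The constant $\kappa$ is attained with $O(\log^2(1/\Delta))$ distinct variable degrees. Every ensemble with one check degree and gap $\Delta$ needs $\Omega(\log^2(1/\Delta))$ of them.
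\end{enumerate}
The constant $\kappa$ is the value of an explicit convex program. We do not have a closed form for it.

Section~\ref{sec:rel} discusses earlier work and Section~\ref{sec:model} sets up the model. Sections~\ref{sec:area} to~\ref{sec:gap} present the technical results, and the appendices contain the proofs.

\subsection{Results and Techniques}
Fix $\eps\in(0,1)$ and put $q=1-\eps$. Constants in asymptotic notation may depend on $\eps$. An ensemble is \emph{check-regular} if all checks have the same degree. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
& \textbf{Limit of $\Delta/(\eps q^d)$} & \textbf{Distinct variable degrees}\\\hline
Classical lower bound & $\ge1$ & --\\
Truncated series & $e^\gamma\approx1.781$ & $\Theta(1/\Delta)$\\\hline
Our lower bounds & $\ge\kappa>1.60$ & $\Omega(\log^2(1/\Delta))$ if check-regular\\
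Our construction & $\kappa<1.70$ & $O(\log^2(1/\Delta))$\\\hline
\end{tabular}
\caption{Gap to capacity and number of degrees as the average check degree $d$ grows.}\label{tab}
\end{table}

\subsubsection*{Optimal structure via the variation diminishing property (Section~\ref{sec:structure})}
For check degree $d\ge3$, let $f(x)=1-(1-x)^{1/(d-1)}$. The best variable degree distribution $\lambda(x)=\sum_{j\ge1}\lambda_jx^j$ solves
\begin{align*}
(\Opt)\qquad \text{maximize}\quad&\int_0^1\lambda(x)\,dx\\
\text{subject to}\quad&\eps\lambda(x)\le f(x)\ \text{ on }[0,1],\qquad \lambda_j\ge0,\qquad \lambda(1)\le1.
\end{align*}
A \emph{tangency} of $\lambda$ is a point of $(0,1)$ at which $\eps\lambda=f$.

\begin{theorem}\label{thm:structure}
For every $d\ge3$, $(\Opt)$ has a unique maximizer. It is a polynomial with $\lambda(1)=1$. If it has $M$ nonzero coefficients and $T$ tangencies, then $T\le M\le2T+2$.
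\end{theorem}

The argument follows \citet{ghs}. They write the gradient of a contest designer's objective as the transform of a function with few sign changes under a totally positive kernel. The gradient then has few sign changes too, and the Karush--Kuhn--Tucker (KKT) conditions allow only a few distinct prizes. Here the kernel is $x^j$, which is their Bernstein kernel up to positive factors and a change of variable. The function being transformed is built from the multipliers at the tangencies.

\subsubsection*{Few degrees suffice (Section~\ref{sec:sparse})}
The program $(\Opt)$ involves degrees that are exponential in $d$. We reduce them to $O(d^2)$ by solving a small linear program on each dyadic block of degrees. Its KKT conditions leave $O(d)$ degrees in the block. Total positivity shows that the new distribution lies below the old one everywhere, so it is still decodable.

\begin{theorem}\label{thm:sparse}
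\begin{enumerate}
\item As $d\to\infty$, there are decodable ensembles with all checks of degree $d$ and gap $\Delta=(\kappa+o(1))\,\eps q^d$ that have $O(\log^2(1/\Delta))$ distinct variable degrees.
\item Every decodable check-regular ensemble whose gap $\Delta$ is sufficiently small in terms of $\eps$ has at least $10^{-4}\ln^2(1/\Delta)$ distinct variable degrees.
\end{enumerate}
\end{theorem}

\subsubsection*{The optimal gap via Bernstein functions (Section~\ref{sec:gap})}
After rescaling, the constraint curve becomes $\ln s$ and the variable degree distribution becomes a Bernstein function, that is, a nonnegative function on $(0,\infty)$ with completely monotone derivative. Let $\cB$ be the set of Bernstein functions with $B(s)\ge\ln s$ for all $s>0$, and put
\begin{equation}\label{eq:kappa}
K(B)=\int_0^\infty\bigl(B(s)-\ln s\bigr)\,ds,\qquad \kappa=\inf_{B\in\cB}K(B).
\end{equation}

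\begin{theorem}\label{thm:main}
For an integer $d$, let $\Delta_d$ be the infimum of the gap over all decodable ensembles with average check degree at most $d$. Then
\[
\lim_{d\to\infty}\frac{\Delta_d}{\eps(1-\eps)^d}=\kappa,\qquad\text{and}\qquad 1.60<\kappa<1.70.
\]
The limit is the same if every check is required to have degree $d$.
\end{theorem}

The lower bound must cover arbitrary check degrees. We show that, in the limit, irregular checks compose the variable side with a second Bernstein function, which cannot reduce the area. For the upper bound, a fractional integral turns a function above $\ln s$ into a function above the power curve of a finite check degree.

\section{Related Works}\label{sec:rel}
\paragraph{Capacity-approaching ensembles}
The decoding condition and the use of linear programming to find degree distributions are due to \citet{stoc,lmss}. \citet{oswald} study families obtained from Taylor series and compare their constants. \citet{sason} extend the lower bound to all linear codes under optimal decoding and show that truncation is within an additive constant of the least possible density. \citet{saeedi} reduce the maximum degree and the number of degrees in designs that keep an initial segment of the series.

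The work closest to our lower bound is \citet{bbf}. They bound the rate for a given check distribution using the fact that $\lambda$ is convex, and refine this with a second-order argument. The constant $\kappa$ accounts for the signs of all derivatives. Our results concern the standard ensembles of Section~\ref{sec:model}. They do not apply to ensembles with additional structure, such as spatially coupled ones \citep{kru}.

\paragraph{Degree design for fountain codes}
\citet{sanghavi} uses linear programming duality to bound the partial recovery of LT codes. \citet{hby} optimize LT degree distributions for random access in DNA storage. These are different objectives, and we do not use their results.

\paragraph{Total positivity and approximation}
Besides \citet{ghs}, sign-change counting has been combined with KKT conditions by \citet{dytso} to bound the support of capacity-achieving inputs. Our block program is a discrete moment problem, whose extremal solutions are described by \citet{prekopa}. Quadrature rules as one-sided certificates are classical \citep{ks}. The order $\log^2(1/\Delta)$ reflects the root-exponential convergence of rational functions \citep{newman} and of exponential sums \citep{bh}. Our lower bound on the number of degrees uses a Blaschke product, as is standard for M\"untz systems \citep{be}.

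\section{Model}\label{sec:model}
\paragraph{Ensembles}
An ensemble is a pair of polynomials with nonnegative coefficients,
\[
\lambda(x)=\sum_{j\ge1}\lambda_jx^j,\qquad \rho(x)=\sum_{k\ge2}\rho_kx^{k-1},\qquad \lambda(1)=\rho(1)=1.
\]
Here $\lambda_j$ is the fraction of edges at variable nodes of degree $j+1$, and $\rho_k$ is the fraction of edges at checks of degree $k$. Integrals without limits are over $[0,1]$. The average check degree is $a=1/\int\rho$. The fraction of checks of degree $k$ is $P_k=a\rho_k/k$, so $\sum_kP_k=1$ and $\sum_kkP_k=a$.

\paragraph{Decoding}
The ensemble is \emph{decodable} if
\begin{equation}\label{eq:de}
\eps\,\lambda\bigl(1-\rho(1-x)\bigr)<x\qquad\text{for all }x\in(0,1].
\end{equation}
This is the standard condition under which iterative decoding recovers all but a vanishing fraction of the bits, at erasure probability $\eps$, as the block length grows \citep{lmss,ru}.

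\paragraph{Objective function}
The design rate is $R=1-\int\rho/\int\lambda$, and the gap is $\Delta=1-\eps-R$. We work with the normalized area
\begin{equation}\label{eq:A}
A=a\Bigl(\int\rho-\eps\int\lambda\Bigr),\qquad\text{so that}\qquad \Delta=\frac{\eps A}{1-A}.
\end{equation}
Theorem~\ref{thm:main} says that the smallest $A$ is $(\kappa+o(1))q^d$.

\section{Rewriting the Gap as an Area}\label{sec:area}
The following identity and the lower bound it implies are due to \citet{shok}. Put $\Lambda(s)=\eps\bigl(1-\lambda(1-s)\bigr)$, which is nonnegative and increasing on $[0,1]$.

\begin{lemma}\label{lem:area}
Every decodable ensemble satisfies $\Lambda(\rho(t))\ge t-q$ on $[0,1]$, and
\begin{equation}\label{eq:area}
A=a\int_0^1\bigl[\Lambda(\rho(t))-(t-q)\bigr]\rho'(t)\,dt\ \ge\ \sum_kP_kq^k\ \ge\ q^a.
\end{equation}
\end{lemma}

For check-regular ensembles, $\rho(x)=x^{d-1}$ with $d\ge3$, we use the notation
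\[
\alpha=\frac1{d-1},\qquad \delta=q^{d-1},\qquad f(x)=1-(1-x)^\alpha=\sum_{j\ge1}f_jx^j,\qquad f_j=\frac\alpha j\prod_{i=1}^{j-1}\Bigl(1-\frac\alpha i\Bigr)>0.
\]
Substituting $y=1-(1-x)^{d-1}$ in \eqref{eq:de} shows that decodability means $\eps\lambda<f$ on $(0,1]$. Since $\int f=1/d$,
\begin{equation}\label{eq:regarea}
A=d\int(f-\eps\lambda).
\end{equation}
So $(\Opt)$ is the design problem with the strict inequality relaxed and with power series allowed. Lemma~\ref{lem:sparse} below shows that the relaxation does not change the infimum of $A$. Note that $f(1-\delta)=\eps$. On $[1-\delta,1]$ the constraint $\eps\lambda\le f$ therefore follows from $\lambda(1)\le1$.

\section{Optimal Structure for Check-Regular Ensembles}\label{sec:structure}
We use the total positivity of the kernel $x^y$ in the following two forms.

\begin{theorem}[Variation diminishing property; \citealp{karlin}, Chapter 5; \citealp{ps}, Part V]\label{thm:vd}\leavevmode
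\begin{enumerate}
\item Let $\sigma$ be a nonzero finite signed measure on $(0,1]$. Suppose that $(0,1]$ splits into $S+1$ intervals, possibly single points, on each of which $\sigma$ has one sign. Then $y\mapsto\int x^y\,d\sigma(x)$ has at most $S$ distinct zeros in $[0,\infty)$.
\item A nonzero power series whose coefficients change sign at most $S$ times has at most $S$ positive zeros inside its interval of convergence, counted with multiplicity.
\end{enumerate}
\end{theorem}

\subsection{Proof Sketch of Theorem~\ref{thm:structure}}
\paragraph{Step 1: the shape of the gradient sequence}
The constraints of $(\Opt)$ have a multiplier $w$ for $\lambda(1)\le1$ and a multiplier measure $\nu$ for $\eps\lambda(x)/x\le f(x)/x$. The negative of the gradient of the Lagrangian is
\begin{equation}\label{eq:grad}
c_j=w+\int x^{j-1}\,d\nu(x)-\int_0^1x^{j-1}\,x\,dx .
\end{equation}
This is the moment sequence of a signed measure with two sign changes per interior atom of $\nu$ and one more at $x=1$. Theorem~\ref{thm:vd} limits the number of its zeros.

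\paragraph{Step 2: applying the KKT conditions}
Only exponents with $c_j=0$ can be used. The difference of two maximizers would then have more roots than its number of terms permits. The full proof is in Appendix~\ref{app:structure}.

The \emph{truncated series} is the distribution with $\eps\lambda_j=f_j$ up to some index, one further coefficient chosen so that $\lambda(1)=1$, and zeros afterwards. For it, $f-\eps\lambda$ has nonnegative coefficients, so $T=0$. Theorem~\ref{thm:structure} gives the following.

\begin{corollary}
The truncated series does not solve $(\Opt)$ if it has three or more nonzero coefficients.
\end{corollary}

\section{Reducing the Number of Degrees}\label{sec:sparse}
The basic step replaces the weights on one block of exponents.

\begin{lemma}[One block]\label{lem:block}
Let $I$ be a finite set of positive integers, let $(v_j)_{j\in I}$ be nonnegative, and let $m\ge1$. There are nonnegative weights $(v'_j)_{j\in I}$, at most $2m$ of them nonzero, such that
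\[
\sum_jv'_jj^k=\sum_jv_jj^k\quad(0\le k<2m),\qquad \sum_jv'_jx^j\le\sum_jv_jx^j\quad(0\le x\le1).
\]
\end{lemma}

The inequality preserves decodability. The matching moments preserve the rate up to an error exponentially small in $m$, because $1/(j+1)$ is close to a polynomial on a dyadic block.

\begin{lemma}[Sparsification]\label{lem:sparse}
Let $d\ge3$, let $\lambda$ be feasible for $(\Opt)$ with $\lambda(1)=1$, and let $0<\tau<1/2$. Put $D=\lceil\delta^{-1}\ln(d/\tau)\rceil+1$ and $m=\lceil\log_9(1/\tau)\rceil$. There is a polynomial $\lambda'$ of degree at most $D$, with at most $2m(1+\log_2D)$ nonzero coefficients, such that $(\lambda',x^{d-1})$ is a decodable ensemble and $\int\lambda'\ge\int\lambda-2\tau$.
\end{lemma}

For the converse part of Theorem~\ref{thm:sparse}, we build a test function that annihilates every monomial used by $\lambda$ and is nonnegative on all other monomials. A small gap forces an associated Blaschke product to be small at all integers up to a power of $1/\Delta$. That requires $\Omega(\log^2(1/\Delta))$ factors. The proofs are in Appendix~\ref{app:sparse}.

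\section{The Optimal Gap}\label{sec:gap}
\begin{definition}[Bernstein function]
A smooth function $g$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^ng^{(n)}\ge0$ for all $n\ge0$. A \emph{Bernstein function} is a nonnegative smooth function whose derivative is completely monotone.
\end{definition}

We use these standard facts \citep[Chapters 1 and 3]{ssv}. Both classes are closed under nonnegative combinations and pointwise limits. A composition of Bernstein functions is a Bernstein function. A completely monotone function is the Laplace transform of a positive measure, so it extends analytically to the right half-plane.

Theorem~\ref{thm:main} rests on three propositions, proved in Appendix~\ref{app:gap}.

\begin{proposition}[Converse]\label{prop:lower}
For any sequence of decodable ensembles with $a\le d$ and $d\to\infty$, we have $\liminf A/q^d\ge\kappa$.
\end{proposition}

\begin{proposition}[Achievability]\label{prop:upper}
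The maximizer $\lambda^{(d)}$ of $(\Opt)$ satisfies
\[
\limsup_{d\to\infty}\ q^{-d}\,d\int\bigl(f-\eps\lambda^{(d)}\bigr)\le\kappa .
\]
\end{proposition}

\begin{proposition}[Value of the constant]\label{prop:num}
We have $1.60<\kappa<1.70$.
\end{proposition}

The two classical constants appear in \eqref{eq:kappa} as follows. Using only $B\ge0$ gives $K(B)\ge-\int_0^1\ln s\,ds=1$. The continuous analogue of truncation is $B(s)=\Ein(e^{-\gamma}s)$, where $\Ein(x)=\int_0^x(1-e^{-t})\,dt/t$, and it has $K(B)=e^\gamma$. We improve it by cutting the series earlier and placing the remaining mass on a single larger degree.

\section{Conclusion}
We determined the asymptotically optimal gap to capacity of irregular LDPC ensembles on the erasure channel for a given average check degree. The optimal factor over the classical bound is a universal constant strictly between $1$ and $e^\gamma$. Check-regular ensembles attain it with a number of variable degrees that is quadratic in the check degree.

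Three questions remain. The first is to evaluate $\kappa$ more precisely or in closed form. The second is whether the exact maximizer of $(\Opt)$ also has $O(d^2)$ degrees, which we prove only for a nearly optimal distribution. The third is whether irregular checks can reduce the total number of distinct degrees below the order $\log^2(1/\Delta)$.

\appendix
\section{Omitted Proofs in Section~\ref{sec:area}}
\begin{proof}[Proof of Lemma~\ref{lem:area}]
Putting $x=1-t$ in \eqref{eq:de} gives $\Lambda(\rho(t))\ge t-q$. Since $\rho(0)=0$ and $\rho(1)=1$,
\[
\int\Lambda(\rho(t))\rho'(t)\,dt=\eps-\eps\int\lambda,\qquad \int(t-q)\rho'(t)\,dt=\eps-\int\rho .
\]
Subtracting proves the identity in \eqref{eq:area}. Now keep only $t\le q$ and use $\Lambda\ge0$:
\[
A\ge a\int_0^q(q-t)\rho'(t)\,dt=a\int_0^q\rho(t)\,dt=\sum_kP_kq^k .
\]
The last sum is at least $q^a$ by Jensen's inequality.
\end{proof}

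\section{Omitted Proofs in Section~\ref{sec:structure}}\label{app:structure}
\begin{proof}[Proof of Theorem~\ref{thm:structure}]
\textbf{Existence and multipliers.}
The feasible set is compact for coordinatewise convergence. The objective $\sum_j\lambda_j/(j+1)$ is continuous on it, because $\sum_j\lambda_j\le1$ and $1/(j+1)\to0$. So a maximizer exists.

Put $z=1-\delta$. We may write the constraints as $\lambda(1)\le1$ and $\lambda(x)/x\le f(x)/(\eps x)$ in $C[0,z]$, over the cone of summable nonnegative sequences. Both hold strictly at $\lambda=0$, since $f(x)/x\ge\alpha$. The Lagrange multiplier theorem for convex programs with a strictly feasible point \citep[Section 8.3]{luen} gives $w\ge0$ and a finite positive measure $\nu$ on $[0,z]$ with the following properties. The numbers $c_j$ in \eqref{eq:grad} are nonnegative. Moreover, \emph{every} maximizer $\lambda$ satisfies
\[
c_j\lambda_j=0\ \text{ for all }j,\qquad w\,(1-\lambda(1))=0,\qquad \eps\lambda(x)/x=f(x)/x\ \text{ on the support of }\nu .
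\]
The term $\int x^{j-1}d\nu$ decays exponentially in $j$, while $c_j\ge0$ says that it is at least $1/(j+1)-w$. Hence $w>0$ and $\lambda(1)=1$. Also $c_j\to w$, so $\lambda$ is a polynomial.

For $x\in[z,1)$ we have $\eps\lambda(x)<\eps\le f(x)$. The function $f-\eps\lambda$ is analytic on $(-1,1)$ and not identically zero. So there are finitely many tangencies, all in $(0,z)$. The measure $\nu$ therefore consists of $n\le T$ atoms $x_1<\dots<x_n$ at tangencies, and possibly an atom at $0$.

\textbf{Counting zeros of the gradient.}
On $(0,1]$, define
\[
d\sigma=d\nu|_{(0,z)}+w\,d\mathbf 1_{\{1\}}-x\,dx,\qquad c(y)=\int x^y\,d\sigma(x),
\]
where $d\mathbf 1_{\{1\}}$ is the unit mass at $1$. Then $c_j=c(j-1)$ for $j\ge2$, and $c_1=c(0)+\nu(\{0\})$. The measure $\sigma$ has one sign on each of the $2n+2$ intervals
\[
(0,x_1),\ \{x_1\},\ (x_1,x_2),\ \dots,\ \{x_n\},\ (x_n,1),\ \{1\}.
\]
By Theorem~\ref{thm:vd}(1), the set $Z=\{j\ge1:c(j-1)=0\}$ has at most $2n+1$ elements. Every maximizer is supported on $Z\cup\{1\}$, so $M\le2n+2\le2T+2$.

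In the other direction, each tangency is a zero of multiplicity at least two of the nonnegative function $f-\eps\lambda$. Its coefficients of $x,x^2,\dots$ are positive except possibly at $M$ places, so they change sign at most $2M$ times. Theorem~\ref{thm:vd}(2) gives $T\le M$.

\textbf{Uniqueness.}
Let $\pi$ be the difference of two maximizers. If $\nu(\{0\})>0$, both have $\eps\lambda_1=\alpha$, so $\pi$ has no linear term. If $\nu(\{0\})=0$, then $c_1=c(0)$. In both cases $\pi$ is supported on $Z$. Unless $\pi=0$, it has at most $2n$ positive roots with multiplicity, by Theorem~\ref{thm:vd}(2). But it has a double root at each $x_i$, where both maximizers are tangent to $f/\eps$, and a root at $1$. Hence $\pi=0$.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:sparse}}\label{app:sparse}
\subsection{Proof of Lemma~\ref{lem:block}}
If $|I|\le2m$, take $v'=v$. Otherwise let $v'$ minimize $\sum_jv'_jj^{2m}$ among nonnegative weights on $I$ that have the same moments of orders $0,\dots,2m-1$ as $v$. This linear program is feasible and bounded.

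The feasible points of its dual are the monic polynomials $P$ of degree $2m$ that are nonnegative on $I$. The values $P(j)$ are the reduced costs. Since $|I|>2m$, the dual polyhedron contains no line, so it has an optimal vertex. At a vertex $2m$ constraints are tight. Thus $P(y)=\prod_{k=1}^{2m}(y-z_k)$ with distinct $z_k\in I$. By complementary slackness, $v'$ is supported on the $z_k$.

Fix $x\in(0,1]$ and let $Q$ be the polynomial of degree less than $2m$ that interpolates $y\mapsto x^y$ at the $z_k$. For each $j\in I$, the interpolation error formula gives a real $\xi$ with
\[
x^j-Q(j)=P(j)\,\frac{x^\xi(\ln x)^{2m}}{(2m)!}\ge0 .
\]
Therefore $\sum_jv'_jx^j=\sum_jv'_jQ(j)=\sum_jv_jQ(j)\le\sum_jv_jx^j$. At $x=0$ both sides vanish.\qed

\subsection{Proof of Lemma~\ref{lem:sparse}}
\textbf{Step 1: bounded degree and strict inequality.}
Put
\[
\bar\lambda(x)=(1-\tau)\sum_{j<D}\lambda_jx^j+bx^D,
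\]
with $b\in(0,1]$ chosen so that $\bar\lambda(1)=1$. Since $b\ge(1-\tau)\sum_{j\ge D}\lambda_j$, we have $\int\bar\lambda\ge(1-\tau)\int\lambda\ge\int\lambda-\tau$.

For $1-\delta\le x<1$ we have $\eps\bar\lambda(x)<\eps\le f(x)$, and $\eps\bar\lambda(1)<1=f(1)$. For $0<x<1-\delta$,
\[
x^D\le x\,e^{-\delta(D-1)}\le\tau x/d<\tau\alpha x\le\tau f(x),
\]
so $\eps\bar\lambda(x)<(1-\tau)f(x)+\tau f(x)$. Hence $\eps\bar\lambda<f$ on $(0,1]$.

\textbf{Step 2: few degrees.}
Apply Lemma~\ref{lem:block} to the coefficients of $\bar\lambda$ on each block $\{j\le D:N\le j<2N\}$, for $N=1,2,4,\dots$. There are at most $1+\log_2D$ nonempty blocks. The resulting polynomial $\lambda'$ has the stated number of terms, $\lambda'(1)=1$, and $\lambda'\le\bar\lambda$ on $[0,1]$. So it is decodable.

On a block put $c=3N/2$, so that $|c-j-1|\le c/3$. Then
\[
\frac1{j+1}=\sum_{i<2m}\frac{(c-j-1)^i}{c^{i+1}}+\frac1{j+1}\Bigl(\frac{c-j-1}{c}\Bigr)^{2m}.
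\]
The sum is a polynomial in $j$ of degree less than $2m$, and the last term is at most $9^{-m}/2$ in absolute value. The moments match on each block and the total weight is one. Hence $|\int\lambda'-\int\bar\lambda|\le9^{-m}\le\tau$.\qed

\subsection{Proof of Theorem~\ref{thm:sparse}}
\textbf{Part 1.}
Apply Lemma~\ref{lem:sparse} to the maximizer of $(\Opt)$ with $\tau=\delta^2$. Then $m=O(d)$ and $\log D=O(d)$, so there are $O(d^2)$ degrees. By \eqref{eq:regarea}, $A$ grows by at most $2d\delta^2=o(q^d)$. Propositions~\ref{prop:lower} and~\ref{prop:upper}, whose proofs do not use this theorem, give $A=(\kappa+o(1))q^d$. By \eqref{eq:A}, $\Delta=(\kappa+o(1))\eps q^d$. In particular $d=\Theta(\log(1/\Delta))$.

\textbf{Part 2.}
Let the check degree be $d$. Since $\Delta\ge\eps q^d$ and $\Delta$ is small, we have $d\ge3$ and $\alpha\le1/2$. Let $y_1,\dots,y_M$ be the exponents used by $\lambda$, and put $r=f-\eps\lambda\ge0$.

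By \eqref{eq:A} and \eqref{eq:regarea}, $\int r\le\alpha\Delta/\eps$. Also $r\le f\le\alpha\ln\frac1{1-x}$, so $\int r^3\le6\alpha^3$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:L2}
\|r\|_2\le\Bigl(\int r\int r^3\Bigr)^{1/4}\le\alpha\,(6\Delta/\eps)^{1/4}.
\end{equation}

Define
\[
\Pi(y)=\prod_{i=1}^M\frac{y-y_i}{y+y_i+1},\qquad h(y)=\frac{\Pi(y)^2}{y+1}.
\]
The rational function $h$ has no poles in $\operatorname{Re}y\ge-1/2$ and vanishes at infinity. On the line $\operatorname{Re}y=-1/2$ we have $|\Pi|=1$. Substitute $x=e^{-v}$ and apply the Paley--Wiener theorem. This gives $g\in L^2[0,1]$ with
\[
\int x^yg(x)\,dx=h(y)\quad(y\ge0),\qquad \|g\|_2^2=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{d\omega}{1/4+\omega^2}=1 .
\]
The series of $f$ converges uniformly on $[0,1]$ and $h(y_i)=0$. Hence $\int rg=\sum_jf_jh(j)$, a sum of nonnegative terms. From $1-\alpha/i\ge1-1/(2i)\ge i/(i+1)$ we get $f_j\ge\alpha/j^2$. With \eqref{eq:L2} this yields
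\[
\Pi(j)^2\le2j^3(6\Delta/\eps)^{1/4}\qquad\text{for every integer }j\ge1 .
\]
Put $U=\ln(1/\Delta)$ and $J=\lfloor\Delta^{-1/24}\rfloor$. For small $\Delta$ and all $j\le J$ it follows that $\Pi(j)^2\le\Delta^{1/9}$, that is,
\begin{equation}\label{eq:small}
\ln\frac1{|\Pi(j)|}\ge\frac U{18}.
\end{equation}

Next, for every integer $y\ge1$,
\begin{equation}\label{eq:18}
\sum_{j\ge1,\ j\ne y}\frac1j\ln\frac{j+y+1}{|j-y|}<18 .
\end{equation}
To check this, split the sum into three ranges.
\begin{itemize}
\item For $j\le y/2$ the logarithm is at most $6j/y$. These terms total at most $3$.
\item The terms with $y/2<j<2y$ total at most $\frac4y\sum_{k=1}^y\ln\frac{3y}k\le4(1+\ln3)<9$.
\item For $j\ge2y$ the logarithm is at most $6y/j$. These terms total at most $6y/(2y-1)\le6$.
\end{itemize}

If $M>U^2$ we are done. Otherwise, sum \eqref{eq:small} with weights $1/j$ over the $j\le J$ that differ from all $y_i$. The total weight is at least $\ln J-1-\ln M\ge U/25$ for small $\Delta$. All terms in \eqref{eq:18} are positive, so the weighted sum is at most $18M$. Hence $M\ge U^2/8100$.\qed

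\section{Omitted Proofs in Section~\ref{sec:gap}}\label{app:gap}
\subsection{Proof of Proposition~\ref{prop:lower}}
We may pass to a subsequence along which $A/q^d$ converges to its lower limit, and we may assume that $A\le Cq^d$ for a constant $C$. By Lemma~\ref{lem:area},
\begin{equation}\label{eq:bdd}
\sum_kP_kq^{k-d}\le C,\qquad d-O(1)\le a\le d .
\end{equation}

\textbf{Step 1: enough checks have degree close to $d$.}
Fix $\eta\in(0,1)$ and put $\ell=\ln(1/q)$. We have $q^{k-d}\ge1+(d-k)\ell$ for every $k$, and
\[
\sum_kP_k\bigl[1+(d-k)\ell\bigr]=1+(d-a)\ell\ge1 .
\]
For large $d$ the terms with $k>(1+\eta)d$ are nonpositive. By \eqref{eq:bdd}, the terms with $k<(1-\eta)d$ total at most $Cq^{\eta d}(1+d\ell)=o(1)$. Therefore
\begin{equation}\label{eq:window}
\sum_{|k-d|\le\eta d}P_kq^{k-d}\ge1-o(1).
\end{equation}

\textbf{Step 2: rescaling.}
Substitute $t=qs^{1/d}$, with $0<s\le q^{-d}$, and define
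\[
\psi_d(s)=\frac{\rho(qs^{1/d})}{q^{d-1}},\qquad \Lambda_d(s)=\frac dq\,\Lambda(q^{d-1}s),\qquad B_d=\Lambda_d\circ\psi_d,\qquad \ell_d(s)=d(s^{1/d}-1).
\]
Then $\ln s\le\ell_d(s)\le s-1$ and $\ell_d(s)\to\ln s$. Lemma~\ref{lem:area} becomes
\begin{equation}\label{eq:scaled}
B_d\ge\ell_d,\qquad \frac A{q^d}=\frac ad\int_0^{q^{-d}}\bigl(B_d(s)-\ell_d(s)\bigr)\psi_d'(s)\,ds .
\end{equation}

\textbf{Step 3: the check side converges to a Bernstein function.}
Write $\psi_d(s)=\int s^\beta\,dw_d(\beta)$, where $w_d$ has mass $\rho_kq^{k-d}=(k/a)P_kq^{k-d}$ at $\beta=(k-1)/d$. Fix $L\ge1$ and $\eta>0$. For $s\le L$ and large $d$, the exponents $\beta>1+\eta$ contribute at most
\[
\frac{(qL^{1/d})^{(1+\eta)d}}{q^{d-1}}=q^{1+\eta d}L^{1+\eta}=o(1).
\]
By \eqref{eq:bdd}, the masses $w_d([0,2])$ are bounded. Along a subsequence, the restrictions of $w_d$ to $[0,2]$ converge weakly to a measure $w$. The last display with $s=1$ shows that $w$ is supported on $[0,1]$. Letting $\eta\to0$ in \eqref{eq:window} shows that $w(\{1\})\ge1$. Hence, for each $s>0$,
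\[
\psi_d(s)\to\psi(s)=\int_{[0,1]}s^\beta\,dw(\beta).
\]
This is a Bernstein function with $\psi(s)\ge s$ and $\psi'\ge1$. Moreover,
\begin{equation}\label{eq:slope}
\psi_d'(s)\ge\int_{[0,2]}\beta s^{\beta-1}\,dw_d(\beta)\longrightarrow\psi'(s)\ge1,
\end{equation}
and this convergence is uniform on compact subsets of $(0,\infty)$.

\textbf{Step 4: so does the variable side.}
Fix $L\ge1$. The function $B_d$ is increasing. On $[L,2L]$ we have $\ell_d\le2L$ and, for large $d$, $\psi_d'\ge1/2$. So \eqref{eq:scaled} shows that $B_d(L)$ stays bounded. Since $\psi_d(L)\ge L/2$ for large $d$, the value $\Lambda_d(L/2)$ stays bounded too.

Consider the Bernstein functions
\[
E_d(s)=\frac{d\eps}q\sum_j\lambda_j\bigl(1-e^{-jq^{d-1}s}\bigr).
\]
For $0\le u<1$ we have $e^{-u/(1-u)}\le1-u\le e^{-u}$. Together with the concavity of $E_d$, this gives
\[
E_d(s)\le\Lambda_d(s)\le\frac{E_d(s)}{1-q^{d-1}s}\qquad(0<s<q^{1-d}).
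\]
The $E_d$ are thus increasing, concave and locally bounded. Along a further subsequence they converge, uniformly on compact subsets of $(0,\infty)$, to a Bernstein function $E$. The $\Lambda_d$ have the same limit.

\textbf{Step 5: conclusion.}
We obtain $B_d\to B=E\circ\psi$ pointwise. This is a Bernstein function, and $B(s)\ge\ln s$ by \eqref{eq:scaled}. Fatou's lemma, \eqref{eq:scaled}, \eqref{eq:slope} and $a/d\to1$ give $\lim A/q^d\ge K(B)\ge\kappa$.\qed

\subsection{Proof of Proposition~\ref{prop:upper}}
The constant $\kappa$ is finite by Proposition~\ref{prop:num}. Fix $\eta\in(0,1)$ and $B\in\cB$ with $K(B)<\kappa+\eta$.

\textbf{Step 1: regularizing $B$.}
If $b=B(0+)>0$, replace $B(s)$ by $B(e^bs)-b$. This stays in $\cB$ and multiplies $K$ by $e^{-b}$. So assume $B(0+)=0$.

Next let $\chi$ be a smooth even probability density supported on $[-\eta,\eta]$, and replace $B(s)$ by $\int B(e^vs)\chi(v)\,dv$. The result is in $\cB$, vanishes at $0+$, and has $K\le e^\eta(\kappa+\eta)$. Write $u(s)=B(s)-\ln s\ge0$ for the new function and $u_0$ for the old one. Then
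\[
u(s)=\int_0^\infty u_0(t)\,\chi\bigl(\ln(t/s)\bigr)\frac{dt}t .
\]
So both $s\,u(s)$ and $s^2|u'(s)|$ are at most a constant times $\int_{s/e}^\infty u_0$. In particular,
\begin{equation}\label{eq:decay}
\omega(s)=\sup_{t\ge s}\max\{t\,u(t),\ t^2|u'(t)|\}\longrightarrow0\qquad(s\to\infty).
\end{equation}

\textbf{Step 2: from the logarithm to a power.}
For $s\ge0$ define
\[
V(s)=\frac{\alpha}{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^\infty u(s+v)\,v^{\alpha-1}\,dv,\qquad H(s)=s^\alpha+V(s).
\]
The function $V$ is nonnegative and continuous on $[0,\infty)$. We use the beta integrals
\[
\int_0^\infty\frac{v^{\alpha-1}\,dv}{(s+v)^n}=\Gamma(\alpha)\Gamma(n-\alpha)\,s^{\alpha-n}\qquad(n=1,2).
\]
Since $u'(s)=B'(s)-1/s$, the case $n=1$ gives
\[
H'(s)=\frac{\alpha}{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^\infty B'(s+v)\,v^{\alpha-1}\,dv .
\]
Hence $H'$ is completely monotone. The beta integrals and \eqref{eq:decay} also give
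\begin{equation}\label{eq:V}
V(s)\le\alpha\,\omega(s)\,s^{\alpha-1},\qquad |V'(s)|\le\alpha\,\omega(s)\,s^{\alpha-2}.
\end{equation}
As $d\to\infty$,
\[
\int_0^\infty u(v)v^{\alpha-1}dv=\frac1{\alpha^2}+\int_0^1B(v)v^{\alpha-1}dv+\int_1^\infty u(v)v^{\alpha-1}dv=\frac1{\alpha^2}+o(1/\alpha),
\]
because $B(0+)=0$ and $u$ is integrable. Since $\Gamma(\alpha)\Gamma(1-\alpha)=\pi/\sin\pi\alpha$, we obtain
\begin{equation}\label{eq:V0}
V(0)=1+o(\alpha).
\end{equation}

\textbf{Step 3: the degree distribution.}
Let $L=\theta/\delta$, with $\theta\in[1/2,2]$ to be chosen. Put
\[
r(x)=L^{-\alpha}V\bigl(L(1-x)\bigr),\qquad \tilde r(x)=r(x)-r(0)+\frac{\eta\alpha}Lx,\qquad \eps\lambda=f-\tilde r .
\]
Take $d$ so large that $4\omega(L/2)\le\eta$ and $L>2$. By \eqref{eq:V},
\[
0\le r(0)\le\frac{\eta\alpha}{4L},\qquad |r'(x)|\le\frac{\eta\alpha}L\quad(0\le x\le1/2).
\]
The second bound shows that $\tilde r\ge0$ on $[0,1/2]$. The first, together with $r\ge0$, shows that $\tilde r\ge0$ on $[1/2,1]$. Hence $\eps\lambda\le f$ on $[0,1]$.

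We check the coefficients of $\lambda$. We have $f(x)-r(x)=1-L^{-\alpha}H(L(1-x))$, and $H'$ is completely monotone. So this function is a power series on $|x|<1$ whose coefficients of $x^j$, $j\ge1$, are nonnegative. Passing from $r$ to $\tilde r$ changes only two coefficients. The constant term becomes $0$, and the linear coefficient becomes $\alpha-r'(0)-\eta\alpha/L\ge\alpha(1-2\eta/L)>0$. Thus all $\lambda_j$ are nonnegative. By continuity at $x=1$, their sum is $(1-\tilde r(1))/\eps$.

Finally, $L^{-\alpha}=q\theta^{-\alpha}$, so \eqref{eq:V0} gives
\[
\tilde r(1)=L^{-\alpha}V(0)+O(\alpha/L)=q\bigl(1-\alpha\ln\theta+o(\alpha)\bigr),
\]
uniformly in $\theta\in[1/2,2]$. The left side is continuous in $\theta$. So we can choose $\theta=1+o(1)$ with $\tilde r(1)=q$. Then $\lambda(1)=1$, and $\lambda$ is feasible for $(\Opt)$.

\textbf{Step 4: the area.}
By Tonelli's theorem,
\[
\int_0^LV(s)\,ds=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^\infty u(t)\bigl[t^\alpha-(t-L)_+^\alpha\bigr]dt .
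\]
The bracket is at most $L^\alpha$, which tends to $1/q$. For each fixed $t>0$ the bracket tends to $1$. By dominated convergence, $\int_0^LV=\alpha\,(K(B)+o(1))$. Therefore
\[
d\int\tilde r\le d\,L^{-\alpha-1}\int_0^LV+\frac{d\eta\alpha}L=q^d\Bigl(K(B)+\frac\eta q+o(1)\Bigr).
\]
The maximizer of $(\Opt)$ does at least as well as $\lambda$. Since $K(B)\le e^\eta(\kappa+\eta)$, letting $\eta\to0$ finishes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:num}}
\textbf{Lower bound.}
The four-point Gauss--Radau rule on $[0,1]$ is exact for polynomials of degree at most $6$. Its nodes are $s_0=0$ and the three roots of $35s^3-60s^2+30s-4$. To six decimals, the nodes and weights are
\[
\begin{array}{c|cccc}
s_i&0&0.212341&0.590533&0.911412\\\hline
p_i&1/16&0.328844&0.388193&0.220462
\end{array}
\]
and they give $\sum_{i=1}^3p_i\ln s_i>-0.7346$.

Let $B\in\cB$ and $L>0$, and put $B(0)=B(0+)\ge0$. Let $Q$ be the polynomial of degree at most $6$ that agrees with $B$ at $0$, and with $B$ and $B'$ at $Ls_1,Ls_2,Ls_3$. For $s\in[0,L]$ there is $\xi>0$ with
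\[
B(s)-Q(s)=\frac{B^{(7)}(\xi)}{7!}\,s\prod_{i=1}^3(s-Ls_i)^2\ge0 .
\]
Hence
\[
\int_0^LB\ \ge\ \int_0^LQ\ =\ L\sum_{i=0}^3p_iB(Ls_i)\ \ge\ L\sum_{i=1}^3p_i\ln(Ls_i).
\]
Subtract $\int_0^L\ln s\,ds=L\ln L-L$, and use $B\ge\ln$ on $[L,\infty)$. This gives
\[
K(B)\ge L\Bigl(1+\sum_{i=1}^3p_i\ln s_i-\frac{\ln L}{16}\Bigr).
\]
For $L=25$, the right side exceeds $25\,(1-0.7346-0.2012)=1.605$.

\textbf{Upper bound.}
Let $E_1(x)=\int_x^\infty e^{-t}dt/t$, so that $\Ein(x)=E_1(x)+\gamma+\ln x$. Put $\mu=0.947$ and $Y=e^{-\gamma-\mu}$. Consider the Bernstein function
\[
B(s)=\Ein(Ys)+\mu\bigl(1-e^{-3Ys/2}\bigr).
\]
With $x=Ys$ we have $B(s)-\ln s=E_1(x)-\mu e^{-3x/2}$. So $B\in\cB$ provided that $G(x)=e^{3x/2}E_1(x)\ge\mu$ for all $x>0$.

The function $E_1$ is a Laplace transform of a positive measure, so $\ln G$ is convex. Its derivative is $3/2-e^{-x}/(xE_1(x))$. The values $E_1(1.4)=0.116219\ldots$ and $E_1(1.5)=0.100019\ldots$ \citep[Table 5.1]{as} show that this derivative is negative at $1.4$ and lies in $(0,0.013)$ at $1.5$. They also give $G(1.5)>0.9489$. The minimum of $G$ is therefore attained in $[1.4,1.5]$, and it is at least $0.9489\,e^{-0.0013}>0.947$.

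Since $\int_0^\infty E_1=1$, we conclude that
\[
\kappa\le K(B)=e^{\gamma+\mu}\Bigl(1-\frac{2\mu}3\Bigr)<1.693 .
\]
This proves the proposition.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Proposition~\ref{prop:lower} and \eqref{eq:A} give $\liminf\Delta_d/(\eps q^d)\ge\kappa$. Theorem~\ref{thm:sparse}(1) gives decodable ensembles, with all checks of degree $d$, whose gap is $(\kappa+o(1))\eps q^d$. So the limit equals $\kappa$, with or without check-regularity. The numerical bounds are Proposition~\ref{prop:num}.\qed

\end{document}
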